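\documentclass[prd,aps,onecolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{History-Independent Limits on Deflation in Bouncing Inflationary Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider flat cosmologies in which a period of deflation (accelerated contraction) precedes a bounce and inflation. For an initial radiation phase, Brandenberger and Zhang found a spectrum with $n_s=-3$ and estimated that back-reaction ends deflation after $\frac12\ln(m_{pl}/|H|)$ e-foldings. We replace these results by inequalities for general histories. We prove that the squeezing acquired during contraction cannot be undone, on average over an octave of wavenumbers, by any earlier history or by any bounce which preserves the linear dispersion relation. If $w\le w_m$ before deflation, the geometric mean of the final spectrum exceeds the Bunch-Davies value by at least a constant times $(k_*/k)^{2+4/(1+3w_m)}$, where $k_*$ is the comoving Hubble scale at the onset of deflation. Using the renormalized energy density in the semiclassical Friedmann equation, we prove that slowly varying deflation lasts at most $\nu\ln(m_{pl}/|H|)+O(1)$ e-foldings, with $\nu=\min\{1/2,(1+3w_m)/(3+3w_m)\}$. Both exponents are optimal. After matter-dominated contraction $\nu=1/3$. Finally, if deflation were continued beyond the limit, the probability for a Hubble volume to contain few enough quanta would fall doubly exponentially with the number of e-foldings.
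\end{abstract}

\maketitle

\section{Introduction}

The predictions of inflation rest on the assumption that each fluctuation mode is in the Bunch-Davies vacuum before it leaves the Hubble radius. If inflation lasts long enough, this assumption concerns wavelengths shorter than the Planck length, and it cannot be justified within the effective theory \cite{MB,Niemeyer,BMrev}. A non-singular bounce before inflation \cite{PFZ} allows the question to be settled by calculation, because the state can then be specified while the universe is large and contracting.

Brandenberger and Zhang \cite{BZ} carried out this calculation for a universe which passes from radiation-dominated contraction to exponential deflation. They obtained a spectral index $n_s=-3$. By comparing the energy of the excited modes with that of the unperturbed background, they estimated that deflation lasts fewer than $\frac12\ln(m_{pl}/|H|)$ e-foldings, up to logarithmic factors in the energy. Their analysis uses one particular contraction history and a bounce which leaves the modes unaffected. It does not tell us whether another history, or a suitably designed bounce, could restore the vacuum. Nor does it exclude that vacuum polarization, or a favorable quantum fluctuation, allows deflation to continue.

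Our first result is that the vacuum cannot be restored. For a single wavenumber, a second well-timed period of squeezing can cancel the first. We show that causality forbids this over a band of wavenumbers. The resulting lower bound on the final spectrum, Eq.~(\ref{spectrum}), involves only a finite stretch of the contracting phase. The scale factor before and after this stretch is arbitrary.

Our second result concerns back-reaction. We bound the renormalized energy density from below on the actual geometry, without expanding about de Sitter space. The semiclassical Friedmann equation then limits the duration of deflation, see Eqs.~(\ref{Nhalf}) and (\ref{Np}). The coefficient $1/2$ of \cite{BZ} turns out to be an upper bound for every history. When the earlier contraction has $w\le w_m<1/3$, it is replaced by a smaller coefficient, which we determine exactly.

Our third result goes beyond expectation values. Past the limit, the probability that a Hubble volume contains few enough quanta to be compatible with deflation is at most $\exp(-c\,e^{3\cN})$, where $\cN$ counts the e-foldings of deflation. No tuning of classical initial perturbations can evade this bound.

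In Section II we review earlier work. In Section III we describe the class of backgrounds and derive the bound on the spectrum. Section IV treats back-reaction, and in Section V we discuss the scope of the results. Throughout, $m_{pl}^2=1/G$.

\section{Deflation and the Trans-Planckian Problem}

The amplification of super-Hubble modes by the ratio of the scale factors at the two Hubble crossings goes back to Grishchuk \cite{Grishchuk}. That the energy of excited modes constrains trans-Planckian effects was pointed out in \cite{Tanaka,Starob}. The argument of \cite{BZ} combines these two ideas. Modes which never leave the Hubble radius before the bounce behave differently, and reach inflation close to the Bunch-Davies state \cite{CaiPiao}.

The instability of contracting de Sitter space to particle creation was studied in \cite{KP,AM}, and the back-reaction equations have been solved for particular fields and initial states \cite{ZK,GAL}. The shear generated by quantum fluctuations during contraction was computed in \cite{GV}.

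Another line of work starts from trans-Planckian censorship \cite{BV}. In \cite{BLS1,BLS2}, the duration of accelerated contraction was limited by requiring that the modes excited at its onset stay below the cutoff. With a Planckian cutoff this requirement reads $\cN<\ln(m_{pl}/|H|)$. Our bound is at most about half as large, and follows from the Friedmann equation.

Rigorous results for general histories come from one-dimensional scattering theory. Upper bounds on Bogoliubov coefficients, and lower bounds for backgrounds close to a solvable one, were given in \cite{Visser,BoV}. Recently, Ageeva and Stepanov \cite{AS} applied the trace identities of \cite{ZF} to graviton production. They bounded a logarithmic moment of the spectrum, the total number density and the vacuum persistence probability in terms of the depth and total duration of a contraction and re-expansion. We will use one of these identities. Being integrals over all wavenumbers, they do not say which modes are excited. That information is needed both for the spectrum and for the dependence of the back-reaction on the equation of state.

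Our method borrows from several sources. The logarithm of a transmission coefficient is additive after averaging over relative phases \cite{ATAF}. Analyticity can take the place of this average, as it does in the theory of broadband matching \cite{Fano} and in the sum rules of spectral theory \cite{DK,KS}. Our treatment of the renormalized energy follows the ideas behind quantum energy inequalities \cite{Fewster} and states of low energy \cite{Olbermann}.

\section{Fluctuations in a General Bouncing Inflationary Cosmology}

\subsection{Background}

We use the metric $ds^2=a^2(\eta)(d\eta^2-d{\bf x}^2)$ and define
\be
q\,=\,-\frac{a'}{a}\,=\,-\dot a\,.
\ee
During contraction, $q=a|H|$ is the inverse comoving Hubble radius. With $\epsilon=-\dot H/H^2=\frac32(1+w)$ we have
\be \label{eps}
(1/q)'\,=\,1-\epsilon\,.
\ee

By deflation we mean contraction with $0\le\epsilon\le1$. Let it begin at $\eta=0$ and last at least until $\eta_f$. We write $k_*=q(0)$ and $k_f=q(\eta_f)$, and measure its duration by
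\be
\cN\,=\,\ln(k_*/k_f)\,.
\ee
For exponential deflation this is the number of e-foldings of the scale factor. If $\epsilon\le\epsilon_0<1$, that number is at most $\cN/(1-\epsilon_0)$.

Before deflation we let the universe contract with $w\le w_m$, where $w_m>-1/3$, and we set
\be
p\,=\,\frac{2}{1+3w_m}\,.
\ee
Matter corresponds to $p=2$, radiation to $p=1$ and the dominant energy condition to $p=1/2$. The value $p=0$ means that we assume only $q\ge0$. Integrating (\ref{eps}) away from $\eta=0$ gives
\be \label{qp}
q(\eta)\,\ge\,q_p(\eta)\,\equiv\,
\begin{cases}
\left(k_*^{-1}+|\eta|/p\right)^{-1}, & \eta<0\,,\\[2pt]
\left(k_*^{-1}+\eta\right)^{-1}, & \eta\ge0\,.
\end{cases}
\ee
In particular $\eta_f\ge k_f^{-1}-k_*^{-1}$. The model of \cite{BZ} is $q=q_1$.

We will study an octave of wavenumbers $\kappa/2\le k\le\kappa$, with
\be \label{range}
2k_f\,\le\,\kappa\,\le\,k_*\,.
\ee
For this octave we need (\ref{qp}) only in the interval $-(1+p)/\kappa\le\eta\le\eta_f$. Outside of it, $q$ is an arbitrary function of either sign. There may be earlier cycles or earlier inflation, and the bounce may have any shape, depth and duration.

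\subsection{Fluctuations: Formalism}

A massless minimally coupled scalar field, or one polarization of gravitational waves, obeys
\be \label{mode}
(a^2\phi_k')'+k^2a^2\phi_k\,=\,0\,.
\ee
The curvature fluctuation $\zeta$ obeys the same equation if $a$ is replaced by its pump field and $\eta$ by the sound horizon, provided that the kinetic and gradient terms in its action stay positive. Our hypotheses then refer to the pump field, which is proportional to $a$ when $w$ and the sound speed are constant. The same remark covers bounces which modify the speed or the normalization of gravitational waves.

We prepare the vacuum by taking $q=0$ before some arbitrarily early time. No gravitational field equations are imposed there, and none of our constants depends on this time or on how $q$ is switched on. We also allow any mixture of coherent displacements of this vacuum, which includes thermal states and all classical initial perturbations. Displacements only add to the power spectrum and to the mean energy, so we may ignore them until Section IV\,C.

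In terms of the variables
\be
A\,=\,\frac{a\,(i\phi_k'+k\phi_k)}{\sqrt{2k}}\,,\qquad
B\,=\,\frac{a\,(i\phi_k'-k\phi_k)}{\sqrt{2k}}\,,
\ee
Eq.~(\ref{mode}) becomes
\be \label{AB}
A'\,=\,-ikA+qB\,,\qquad B'\,=\,ikB+qA\,.
\ee
The vacuum has $|A|=1$ and $B=0$ initially. For real $k$ we introduce
\be
Q\,=\,|A|^2+|B|^2\,,\qquad D+iP\,=\,2\bar AB\,.
\ee
The comoving energy of the mode is $kQ/2$. The vector $X=(Q,D,P)$ satisfies
\be \label{bloch}
Q'=2qD\,,\qquad D'=2qQ-2kP\,,\qquad P'=2kD\,.
\ee
These equations conserve the Lorentzian product $X_1\cdot X_2=Q_1Q_2-D_1D_2-P_1P_2$, and for our state $X\cdot X=1$.

Let $T(k)$ be the transfer matrix of (\ref{AB}) across a finite time interval, and define
\be
\alpha=T_{11}\,,\qquad r=T_{21}/T_{11}\,,\qquad \ell=T_{12}/T_{11}\,.
\ee
For the interval from the initial time to a given later time, the occupation number at that time is $n_k=|B|^2=|\alpha|^2-1$. We need three properties of these functions.

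First, $T$ is an entire function of $k$ with $T(-\bar k)=\overline{T(k)}$, and
\be
\left(|A|^2-|B|^2\right)'\,=\,2\,{\rm Im}\,k\,\left(|A|^2+|B|^2\right)\,.
\ee
Hence $|\alpha|\ge1$ and $|r|<1$ for ${\rm Im}\,k\ge0$, and $r$ is analytic there. The matrix of coefficients in (\ref{AB}) is symmetric, so the transpose of $T$ is the transfer matrix for the function $q(-\eta)$. Thus $\ell$ is the $r$ of this reflected function, and has the same properties.

Second, if interval $1$ is followed by interval $2$, matrix multiplication gives
\be \label{compose}
\alpha_{21}\,=\,\alpha_2\,\alpha_1\,(1+\ell_2r_1)\,.
\ee

Third, at $k=i\kappa$ the function $r$ is real. As a function of the final time it obeys $r'=-2\kappa r+q(1-r^2)$, so that $e^{2\kappa\eta}r$ does not decrease during contraction. Since $r>-1$ always, we conclude that
\be \label{sign}
r(i\kappa)\,\ge\,-e^{-2}
\ee
for every interval which ends with contraction lasting a conformal time $1/\kappa$. By reflection, $\ell(i\kappa)\ge-e^{-2}$ for every interval which begins in this way. If the universe contracts throughout the interval, then $r(i\kappa)\ge0$ and $\ell(i\kappa)\ge0$.

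\subsection{Fluctuations on Super-Hubble Scales}

Consider the interval
\be
J\,=\,\left[-p\,(\kappa^{-1}-k_*^{-1})\,,\ \kappa^{-1}-k_*^{-1}\right]\,.
\ee
By (\ref{qp}) we have $q\ge\kappa$ on $J$, so the whole octave is outside the Hubble radius. To find $\alpha_J$ we start (\ref{bloch}) with $X=(1,0,0)$ at the beginning of $J$. The identity
\be
(qQ-kP)^2-(q^2-k^2)(Q^2-P^2)\,=\,(kQ-qP)^2
\ee
and $qQ-kP>0$ imply
\be
D'\,\ge\,2\sqrt{q^2-k^2}\,\sqrt{1+D^2}\,.
\ee
At the end of $J$ we therefore have $D\ge\sinh 2S$ and $Q\ge\cosh 2S$, where
\be
S\,=\,\int_J\sqrt{q^2-\kappa^2}\,d\eta\,.
\ee
Since $|\alpha_J|^2=(Q+1)/2$, it follows that
\be \label{alphaJ}
|\alpha_J(k)|\,\ge\,\cosh S\qquad (0<k\le\kappa)\,.
\ee
Replacing $q$ by $q_p$ and using $q_p$ as the integration variable, we obtain
\be \label{action}
S\,\ge\,(1+p)\int_\kappa^{k_*}\frac{\sqrt{u^2-\kappa^2}}{u^2}\,du
\,\ge\,(1+p)\ln\frac{2k_*}{e\kappa}\,.
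\ee
For the last step, note that the integral equals $\ln(k_*/\kappa)+\ln(1+v)-v$ with $v=(1-\kappa^2/k_*^2)^{1/2}<1$, and that $\ln(1+v)-v$ is decreasing.

\subsection{Fluctuations Before this Interval and Through the Bounce}

Now fix any final time $\eta\ge\eta_f$. Let $1$ denote the part of the history before $J$, and $2$ the part after $J$. Applying (\ref{compose}) twice gives
\be \label{factor}
\alpha\,=\,\alpha_2\,\alpha_J\,\alpha_1\,(1+s_1)(1+s_2)\,,\qquad
s_1=\ell_Jr_1\,,\quad s_2=\ell_2\,r_{J1}\,.
\ee
Because $|\alpha_1|,|\alpha_2|\ge1$, a cancellation of the squeezing can only come from the last two factors.

By assumption, the universe contracts for at least a time $1/\kappa$ before $J$. It also does so after $J$, since (\ref{range}) gives $\eta_f\ge2\kappa^{-1}-k_*^{-1}$. According to (\ref{sign}), each $s_j(i\kappa)$ is thus a product of two numbers in $[-e^{-2},1)$. Both $s_1$ and $s_2$ are therefore analytic functions in the closed upper half plane with
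\be \label{class}
|s(k)|<1\,,\qquad s(-\bar k)=\overline{s(k)}\,,\qquad s(i\kappa)\ge-e^{-2}\,.
\ee

Let $\langle\cdots\rangle_\kappa$ denote the average over $[\kappa/2,\kappa]$ with any probability density not exceeding $3/\kappa$, for instance the uniform one. We claim that (\ref{class}) implies
\be \label{lemma}
\bigl\langle\ln|1+s|\bigr\rangle_\kappa\,\ge\,-\ln17\,.
\ee
To prove this, set $F=(1-s)/(1+s)$. Then ${\rm Re}\,F>0$ and $0<F(i\kappa)\le\coth1$. With $b=3\pi\coth1$, the function $h=\ln|1+F/b|$ is positive and harmonic in the upper half plane, and it is continuous and even on the real axis. A positive harmonic function is at least as large as the Poisson integral of its boundary values. Hence
\be
\frac{1}{3\pi}\,\ge\,h(i\kappa)\,\ge\,\frac2\pi\int_0^\infty\frac{\kappa\,h(k)}{k^2+\kappa^2}\,dk
\,\ge\,\frac1{\pi\kappa}\int_0^\kappa h\,dk\,\ge\,\frac{\langle h\rangle_\kappa}{3\pi}\,,
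\ee
and $\langle h\rangle_\kappa\le1$. Since ${\rm Re}\,F>0$ and $b>1$, we have $|1+F|\le|b+F|=b\,e^h$. Finally $|1+s|=2/|1+F|$, so the left side of (\ref{lemma}) is at least $-\ln(eb/2)$. As $eb/2<17$, the claim follows.

Combining (\ref{alphaJ}), (\ref{action}), (\ref{factor}) and (\ref{lemma}), and using $\cosh S\ge e^S/2$, we arrive at
\be \label{band}
G(\kappa)\,\equiv\,\exp\bigl\langle\ln(1+n_k)\bigr\rangle_\kappa
\,\ge\,\frac{1}{578^2}\left(\frac{2k_*}{e\kappa}\right)^{2+2p}\,.
\ee
This holds at all times after $\eta_f$, whatever the scale factor does. The earlier history and the bounce together can reduce the geometric mean of the amplification by no more than a fixed numerical factor.

\subsection{The Spectrum after Inflation}

Let de Sitter inflation begin at some time after the bounce, when $aH=k_o$, and take $\kappa\ge5k_o$. During inflation the solutions of (\ref{mode}) are $\cos x+x\sin x$ and $\sin x-x\cos x$, with $x=k/aH$. The amplitude which freezes out is the coefficient of the first. We express it through the values of $A$ and $B$ at the start of inflation. With $\xi=k/k_o$, the ratio of the power spectrum to the Bunch-Davies spectrum is then
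\be
\frac{\cP}{\cP_{BD}}\,=\,\left|\Bigl(e^{-i\xi}-\frac{\sin\xi}{\xi}\Bigr)A+\Bigl(e^{i\xi}-\frac{\sin\xi}{\xi}\Bigr)B\right|^2
\,=\,\left|e^{-i\xi}-\frac{\sin\xi}{\xi}\right|^2(1+n_k)\,|1+s_3|^2\,,
\ee
where
\be
s_3\,=\,r\,\frac{u+i}{u-i}\,,\qquad u\,=\,\cot\xi-\frac1\xi\,.
\ee
The partial fraction expansion of the cotangent shows that ${\rm Im}\,u<0$ in the upper half plane, so that $|s_3|<1$. At $\xi=iy$ with $y\ge5$ we have $iu=\coth y-1/y\in[1-1/y,1]$, and hence $|s_3|\le1/(2y-1)<e^{-2}$. Thus $s_3$ satisfies (\ref{class}). In our octave $\xi\ge5/2$, so the first factor is at least $(3/5)^2$. Equations (\ref{lemma}) and (\ref{band}) now give our first main result,
\be \label{spectrum}
\left\langle\ln\frac{\cP}{\cP_{BD}}\right\rangle_\kappa\,\ge\,(2+2p)\ln\frac{2k_*}{e\kappa}-20\,.
\ee
This bounds the actual spectrum, including its rapid oscillations.

Suppose that the spectrum is within a bounded factor of the Bunch-Davies one at $k\sim k_*$. Writing $\cP\propto k^{n_s-1}$, its mean index between $\kappa$ and $k_*$ must then satisfy
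\be
n_s\,\le\,-1-\frac{4}{1+3w_m}+O\!\left(\frac1{\ln(k_*/\kappa)}\right)\,.
\ee
The value $n_s=-3$ of \cite{BZ} is therefore the least red one available to any history with $w\le1/3$. The dominant energy condition gives $n_s\le-2$, and even Ekpyrotic contraction cannot exceed $n_s=-1$.

The exponent in (\ref{spectrum}) is optimal. To see this, note that $E=kQ-qP$ obeys $E'=-q'P$. While $|q|\le k/2$ we have $kQ/2\le E\le3kQ/2$ and $|E'|\le2|q'|E/k$. Over such a period $Q$ changes by at most a factor $3\exp(2\int|q'|d\eta/k)$. At all other times we use $|Q'|\le2|q|Q$. Take $q=q_p$, switched on around $\eta=-2(1+p)/k_f$, and followed by a bounce lasting a time $O(1/k_f)$ during which $q$ has total variation $O(k_f)$. Up to the start of inflation these estimates give
\be \label{upper}
Q\,\le\,C\left(\frac{k_*}{\max(k,k_f)}\right)^{2+2p}\qquad(k\le2k_*)\,,
\ee
with $C$ independent of $k$ and $k_*/k_f$. For this history (\ref{spectrum}) is thus saturated up to an additive constant.

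\section{Back-Reaction Effects}

\subsection{The Renormalized Energy Density}

Consider $g$ free massless minimally coupled fields, and let $q$ be smooth. Gravitons are usually represented by $g=2$ such fields \cite{FP}. Adiabatic regularization \cite{PF,Bunch} gives their renormalized energy density as
\be \label{ren}
a^4\rho_q\,=\,\frac{g}{4\pi^2}\int_0^\infty k^3\bigl[Q-1-Q_2-\theta(k-\mu a)\,Q_4\bigr]dk+g\,R_4\,,
\ee
where
\be
Q_2=\frac{q^2}{2k^2}\,,\qquad Q_4=\frac{3q^4+q'^2-2qq''}{8k^4}\,.
\ee
Here $\mu$ is a fixed renormalization scale. The local term $R_4$ is a linear combination of $q^4$, $q^2q'$, $q'^2$ and $qq''$, whose constant coefficients we leave arbitrary.

The energy density at a single instant can be made negative by ultraviolet squeezing, so we will average over a fraction of a Hubble time. We assume that deflation continues through the interval $I=[\eta_f,\eta_f+1/k_f]$, and that the curvature varies there no faster than on the Hubble scale:
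\be \label{smooth}
\left|d^jq/d\eta^j\right|\,\le\,c_0\,k_f^{\,j+1}\qquad(j\le5)\,.
\ee
No bound on derivatives is needed at earlier times. In this subsection we use units with $k_f=1$. The letter $C$ denotes constants which depend only on $c_0$ and on the coefficients in $R_4$, and later also on $p$.

A bar will denote the time average with a fixed smooth weight $f\ge0$ of unit integral, supported inside the first half of $I$. In the second half of $I$ we multiply $q$ by a fixed smooth cutoff which takes it to zero. This does not affect the averages. It defines occupation numbers $n_k$ at the end of $I$, and (\ref{band}) applies to them.

Let $X_o$ be the solution of (\ref{bloch}) which equals $(1,0,0)$ at the end of $I$. Since $X\cdot X_o=1+2n_k$, we can write
\be \label{decomp}
X\,=\,(1+2n_k)\,X_o+2\sqrt{n_k(1+n_k)}\;Y\,,
\ee
where $Y$ is a solution with $Y\cdot Y=-1$ and $Y\cdot X_o=0$. Because $\int_I|q|\,d\eta\le1$, the Euclidean norm of any solution changes by at most $e^2$ across $I$. In particular $|Y|\le e^2$. From $|Q'|\le2|q|Q$ we also have, on $I$ and for all $k$,
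\be \label{low}
Q\,\ge\,e^{-2}(1+2n_k)\,.
\ee

For $k\ge1$ we compare $X_o$ with the adiabatic vector
\be
X_{ad}\,=\,(1+Q_2+Q_4\,,\ D_2+D_4\,,\ P_1+P_3+P_5)\,,
\ee
defined by
\be
P_1=\frac qk\,,\qquad D_{j+1}=\frac{P_j'}{2k}\,,\qquad P_{j+1}=\frac{2qQ_j-D_j'}{2k}\,.
\ee
Direct differentiation gives $Q_2'=2qD_2$ and $Q_4'=2qD_4$. Hence $X_{ad}$ solves (\ref{bloch}) except for the single term $P_5'$, which is $O(k^{-5})$ by (\ref{smooth}). It agrees with $X_o$ at the end of $I$, and therefore
\be \label{adiab}
X_o\,=\,X_{ad}+O(k^{-5})\qquad\mbox{on } I\,.
\ee

Next we show that the second term in (\ref{decomp}) averages out. The condition $Y\cdot X_o=0$ gives
\be \label{YQ}
Y_Q\,=\,\frac qk\,Y_P+\frac{q'}{2k^2}\,Y_D+O(k^{-3})\,.
\ee
For a smooth $\varphi$ supported inside $I$, integration by parts in (\ref{bloch}) yields
\be
\int\varphi\,Y_D=-\frac1{2k}\int\varphi'\,Y_P\,,\qquad
\int\varphi\,Y_P=\frac1k\int\varphi\,q\,Y_Q+\frac1{2k}\int\varphi'\,Y_D\,.
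\ee
The first expression is $O(k^{-1})$. Since $Y_Q=O(k^{-1})$, the second is then $O(k^{-2})$. Taking $\varphi=fq'$ and $\varphi=fq$ respectively, we find from (\ref{YQ}) that $\overline{Y_Q}=O(k^{-3})$.

We insert this into (\ref{decomp}), and use $Q_o\ge1$, $\sqrt{n(1+n)}\le n+\sqrt n$ and $Ck^{-3}\sqrt n\le n/k+C^2k^{-5}/4$. The result is
\be \label{high}
\overline Q\,\ge\,1+\overline{Q_2}+\overline{Q_4}+2n_k\left(1-\frac Ck\right)-Ck^{-5}\qquad(k\ge1)\,.
\ee
Choose a constant $L\ge1$ with $1-C/L\ge e^{-2}$. In (\ref{ren}) we use (\ref{high}) for $k\ge L$ and (\ref{low}) for $k<L$. The error in (\ref{high}) is integrable against $k^3$. The remaining subtraction terms and $R_4$ contribute at most $C(1+|\ln\mu a|)$. Restoring $k_f$, we obtain
\be \label{QEI}
\overline{a^4\rho_q}\,\ge\,\frac g{2\pi^2}\int_0^\infty\sigma(k)\,k^3n_k\,dk
\,-\,gCk_f^4\left(1+\left|\ln\frac\mu{|H_f|}\right|\right)\,.
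\ee
Here $\sigma=e^{-2}$ for $k<Lk_f$, and $\sigma=1-Ck_f/k$ otherwise. The negative term depends only on the geometry near $\eta_f$. All of the dependence on the past is in the positive term.

\subsection{The Duration of Deflation}

Suppose that during $I$ the semiclassical Friedmann equation
\be
\frac{3m_{pl}^2}{8\pi}H^2\,=\,\rho_m+\rho_q
\ee
holds, where the remaining matter is arbitrary except that $\rho_m\ge0$. Both $a$ and $q$ decrease during deflation, so $a^4H^2=a^2q^2\le k_f^4/H_f^2$ on $I$. Thus (\ref{QEI}) implies
\be \label{budget}
\int_0^\infty\sigma\,k^3n_k\,dk\,\le\,\bigl(1+o(1)\bigr)\,\frac{3\pi}{4g}\,\frac{m_{pl}^2}{H_f^2}\,k_f^4
\ee
as $|H_f|/m_{pl}\to0$, uniformly in the earlier history. The geometry in this argument is the full one, with the effect of $\rho_q$ included.

We first assume nothing about the history before deflation. For smooth $q$ of compact support, the trace identity \cite{ZF,AS} states that
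\be
\int_0^\infty k^2\ln(1+n_k)\,dk\,=\,\frac\pi8\int\left(q'^2+q^4\right)d\eta\,.
\ee
We have $q'^2+q^4\ge\frac23|(q^3)'|$, and our cut-off $q$ goes from zero to $k_*$ and back. The right side is therefore at least $\pi k_*^3/6$. For $n\ge0$ and $u>0$,
\be
\ln(1+n)\,\le\,un+\psi(u)\,,\qquad \psi(u)=(u-1-\ln u)\,\theta(1-u)\,.
\ee
We set $u=\sigma k/K$ with $K=(3\pi/2)^{1/3}k_*$. By dominated convergence, $K^{-3}\int k^2\psi\,dk\to1/36$ as $\cN\to\infty$. Hence
\be
\int_0^\infty\sigma\,k^3n_k\,dk\,\ge\,\bigl(1-o(1)\bigr)\,\frac\pi8\left(\frac{3\pi}2\right)^{1/3}k_*^4\,.
\ee
We compare this with (\ref{budget}), noting that $6\,(3\pi/2)^{-1/3}<3.6$. For sufficiently small $|H_f|/m_{pl}$ and for every earlier history, we find
\be \label{Nhalf}
\cN\,\le\,\frac12\ln\frac{m_{pl}}{|H_f|}+\frac14\ln\frac{3.6}{g}\,.
\ee

Now suppose that $w\le w_m$ for a conformal time $(1+p)/2k_f$ before deflation. We keep only the octave $\kappa=2k_f$ in (\ref{budget}). Jensen's inequality gives $1+\langle n_k\rangle_\kappa\ge G(\kappa)$, and by (\ref{band}) the latter is at least a constant times $e^{(2+2p)\cN}$. Therefore
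\be \label{Np}
\cN\,\le\,\frac{1+3w_m}{3(1+w_m)}\,\ln\frac{m_{pl}}{\sqrt g\,|H_f|}+C\,,
\ee
where the coefficient equals $1/(1+p)$. Equations (\ref{Nhalf}) and (\ref{Np}) are our second main result. The latter is the stronger one when $w_m<1/3$, and for matter its coefficient is $1/3$.

For $w_m=1/3$, each octave from $2k_f$ up to a fixed fraction of $k_*$ contributes at least a constant times $k_*^4$ to (\ref{budget}). There are of order $\cN$ such octaves. At fixed $g$ this gives
\be \label{Nrad}
\cN\,\le\,\frac12\ln\frac{m_{pl}}{|H_f|}-\frac14\ln\ln\frac{m_{pl}}{|H_f|}+C\,.
\ee

These bounds cannot be improved by more than an additive constant. Take the history leading to (\ref{upper}), with $p>0$ and with the kink at $\eta=0$ rounded off over a Hubble time. For $k>2k_*$ the propagator of (\ref{bloch}) is bounded, by the estimate for $E$, and $\int|P_5'|\,d\eta=O(k_*^5/k^5)$. The argument for (\ref{adiab}) then shows that the bracket in (\ref{ren}) is $O(k_*^5/k^5)$. Together with (\ref{upper}) this gives, in the exponential phase,
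\be
a^4\rho_q\,\le\,gCk_f^4\times
\begin{cases}
e^{4\cN}, & p<1\,,\\
\cN e^{4\cN}, & p=1\,,\\
e^{(2+2p)\cN}, & p>1\,.
\end{cases}
\ee
(The logarithm of $\mu$ drops out, because $Q_4=0$ in de Sitter space.) The quantum energy thus remains below any given fraction of the total until $\cN$ is within a constant of (\ref{Nhalf}), (\ref{Nrad}) or (\ref{Np}), respectively.

\subsection{Rare Regions}

A limit derived from the mean energy leaves open whether some regions could go on deflating by chance. We therefore bound the probability that a given region contains few quanta at the time $\eta_f$. For this we treat one free field on a prescribed deflating background.

Consider the cube in momentum space
\be
\Omega\,=\,[\kappa/2,\,9\kappa/10]\times[-\kappa/5,\,\kappa/5]^2\,.
\ee
It lies inside our octave. If ${\bf k}$ is uniformly distributed in $\Omega$, the density of $k=|{\bf k}|$ is at most $(5/2\kappa)\max(k/k_1)<3/\kappa$, so it defines an admissible average $\langle\cdots\rangle_\kappa$. The wave packets
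\be
f_j({\bf k})\,=\,|\Omega|^{-1/2}\,e^{-i{\bf k}\cdot{\bf x}_j}\quad({\bf k}\in\Omega)\,,\qquad
{\bf x}_j\in\frac{5\pi}{\kappa}\,\mathbb{Z}^3\,,
\ee
are orthonormal. A block of lattice cells with comoving volume $V$ contains the centers of $M=V(\kappa/5\pi)^3$ packets. Let $\hat N$ be the number of quanta in them.

The vacuum evolves into a Gaussian state in which ${\bf k}$ is correlated only with $-{\bf k}$. Since $\Omega$ and $-\Omega$ are disjoint, the state of the packets is fixed by the matrix $\int n_k\,\bar f_if_j\,d^3k$. In its orthonormal eigenbasis $e_j$, the state is a product of thermal states with mean occupations $\nu_j=\int n_k|e_j|^2d^3k$. A classical initial perturbation displaces these by some amounts $z_j$. With $\gamma=1-e^{-\tau}$ and $\tau>0$, the expectation value of $e^{-\tau\hat N}$ is
\be
\prod_j\frac{1}{1+\gamma\nu_j}\exp\left(-\frac{\gamma|z_j|^2}{1+\gamma\nu_j}\right)
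\,\le\,\prod_j\frac1{1+\gamma\nu_j}\,.
\ee
The bound is independent of the $z_j$, so it holds for mixtures as well. We have $\sum_j|e_j|^2=M/|\Omega|$ on $\Omega$, and the logarithm is concave. Hence
\be
\sum_j\ln(1+\gamma\nu_j)\,\ge\,M\bigl\langle\ln(1+\gamma n_k)\bigr\rangle_\kappa\,\ge\,M\ln\bigl(\gamma\,G(\kappa)\bigr)\,.
\ee
We now apply Markov's inequality with $\tau=1/\lambda$, for which $\gamma\ge1/(1+\lambda)$. For every $\lambda>0$ this gives
\be \label{prob}
{\rm Prob}\bigl(\hat N\le\lambda M\bigr)\,\le\,\left(\frac{e\,(1+\lambda)}{G(\kappa)}\right)^M\,.
\ee

Each of these quanta has physical energy at least $\kappa/2a_f$. Their energy exceeds the entire amount $3m_{pl}^2H_f^2a_f^3V/8\pi$ which the Friedmann equation assigns to the region, unless $\hat N\le\lambda M$ with
\be
\lambda\,=\,\frac{375\pi^2}{4}\,\frac{m_{pl}^2}{H_f^2}\left(\frac{k_f}{\kappa}\right)^4\,.
\ee
Choose $\kappa=c_1k_*$, where the numerical constant $c_1$ is so small that (\ref{band}) with $p=0$ gives $G\ge2e^2$. This requires only that the universe contracted for a conformal time $1/\kappa$ before deflation. Once $\cN$ exceeds $\frac12\ln(m_{pl}/|H_f|)$ by a numerical constant, we have $\lambda\le1$, and (\ref{prob}) is at most $e^{-M}$. For a Hubble volume, $V\simeq k_f^{-3}$, we obtain our third main result,
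\be \label{double}
{\rm Prob}\bigl(\hat N\le\lambda M\bigr)\,\le\,\exp\left(-c\,e^{3\cN}\right)\,,
\ee
with a numerical constant $c>0$.

There is a similar statement just beyond the limit (\ref{Np}), under the hypothesis used there. Let $\Delta=\cN-(1+p)^{-1}\ln(m_{pl}/|H_f|)$, and choose $\kappa=k_fe^\Delta$. Then $G$ is at least a constant times $m_{pl}^2/H_f^2$, whereas $\lambda$ is a constant times $e^{-4\Delta}m_{pl}^2/H_f^2$. For large $\Delta$ and small $|H_f|/m_{pl}$, the probability is at most $\exp(-c\,e^{3\Delta})$.

\section{Conclusions and Discussion}

We have shown that the two effects found in \cite{BZ} are consequences of deflation itself, and we have determined how they depend on the preceding contraction. The modes which enter the Hubble radius during a long deflationary phase are excited at least as strongly as in (\ref{spectrum}). As long as the dispersion relation is linear, no tuning of the bounce or of the earlier history can return them to the vacuum. Their energy limits deflation to $\nu\ln(m_{pl}/|H|)+O(1)$ e-foldings, with the optimal coefficient
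\be
\nu\,=\,\min\left\{\frac12\,,\ \frac{1+3w_m}{3(1+w_m)}\right\}\,.
\ee

This has a consequence for the trans-Planckian problem. By (\ref{Nhalf}), every mode with $k\le k_*$ has physical momentum
\be
k/a_f\,\le\,(3.6/g)^{1/4}\sqrt{m_{pl}|H_f|}\,.
\ee
These modes therefore stay far below the Planck scale during deflation. The time-reversed form of trans-Planckian censorship need not be postulated in this setting, since back-reaction enforces a stronger condition.

Some restriction on the initial state is unavoidable, because the time reverse of an inflating universe deflates for a long time. That solution requires a specially squeezed initial state. Our results show that such a state cannot be prepared from the vacuum by any homogeneous and isotropic history, or by adding classical perturbations.

The analysis has limitations. We have treated free fields in a spatially flat universe, and a nonlinear dispersion relation would invalidate the analyticity argument. The constants in (\ref{band}) and (\ref{spectrum}) are not optimized, so these inequalities become informative only for $\kappa\ll k_*$. The limit on the duration assumes the smoothness condition (\ref{smooth}) in the last Hubble time, and it applies to gravitons to the extent that their energy is that of two scalar fields. Finally, (\ref{double}) is a statement about particle numbers on a given background. To prove that it bounds the probability of continued deflation in a fluctuating geometry, one would have to go beyond the semiclassical theory.

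\end{document}
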